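\documentclass[aps,prl,twocolumn,10pt]{revtex4-2}
\usepackage{amsmath,amssymb,braket}

\begin{document}

\title{A compressed quantum-network register for near-deterministic atom-photon entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Photon loss makes entanglement distribution probabilistic. Network registers counter this by multiplexing: $n$ atoms each send one entangled photon with efficiency $\eta$, and the round fails with probability $(1-\eta)^n$. Here we show theoretically that this law can be beaten at every $\eta$. One emitter produces a train of weakly entangled photons, the register stores the atomic halves in compressed form, and a three-qubit receiver concentrates the arriving photons into an exact Bell pair. At high loss, the failure probability becomes doubly exponential in $n\eta$. The register size needed for a failure probability $\epsilon$ drops from $\eta^{-1}\ln(1/\epsilon)$ to $\eta^{-1}\ln\ln(1/\epsilon)$. We prove that this is optimal, including the leading constant, among all maximally correlated sources. The results assume ideal local operations and concern large registers.
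\end{abstract}

\maketitle

\noindent Many applications of quantum networks \cite{Kimble,Wehner} need entanglement at a prescribed time. Photons, however, get lost, and the sender learns of a loss only after a round trip. Encoding a qubit against loss cannot make its transmission reliable once the efficiency $\eta$ is 50\% or less \cite{BDS}. The established remedy is multiplexing \cite{Collins,Munro,vanDam}. Each of $n$ register qubits emits one photon, and at least one entangled pair survives with probability
\begin{equation}
\eta_{overall}=1-(1-\eta)^n. \label{eq:old}
\end{equation}
Hartung \textit{et al.} demonstrated this law, with slightly unequal efficiencies, for tweezer-assembled atoms in a cavity. Their atom-photon entanglement efficiency rose from 33.2\% with one atom to 88.6\% with six \cite{Hartung}.

Since then, photonic interfaces have been realized for ten ions \cite{Canteri} and for ytterbium arrays \cite{Li}, and over 100 individually trapped atoms have been coupled to one cavity \cite{Guan}. Protocols have also been devised that raise the success probability per qubit \cite{Campbell,Jones} or the number of pairs per photon \cite{LoPiparo,Zheng}. In all schemes for high loss known to us, the failure probability of a round still falls at most exponentially with $n$. The question is whether a register of given size can do better.

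We find that it can, if it holds many weakly entangled pairs in place of $n$ Bell pairs. The failure probability then falls faster than any exponential in $n$, and doubly exponentially in the high-loss limit. Two known tools enter. One is quantum data compression \cite{Schumacher,Cleve}, which has also been proposed for storing weak light in telescope arrays \cite{Khabiboulline}. The other is deterministic entanglement concentration \cite{Nielsen}, which Morikoshi and Koashi showed can proceed two pairs at a time \cite{Morikoshi}. It is also known that diluting entanglement can protect it from certain kinds of noise \cite{Miller}. Our contributions are the combination of these tools under loss and limited memory, the resulting scaling law, and a matching lower bound.

\textbf{Setup.} The sender has $n$ qubits in total, including the emitter. During one round she emits $N$ photonic qubits and receives no feedback. Each photon arrives independently with probability $0<\eta<1$ and is otherwise erased. The receiver knows which photons arrived, for example through heralded storage \cite{Kalb}, whose efficiency is included in $\eta$. He then returns a classical message. The round succeeds if it heralds an exact Bell pair, and $\epsilon$ denotes the failure probability. Local operations are ideal and classical memory is free. Standard multiplexing uses $N=n$ and gives Eq.~(\ref{eq:old}).

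\textbf{Quantum protocol.} We choose positive integers $t$ and $K$, both at most $N$, and set
\begin{equation}
q=2^{-1/t},\qquad p=1-q\le \frac{\ln 2}{t}.
\end{equation}
For a bit string $x$ of any length $r$ with $|x|$ ones, we write $\pi(x)=p^{|x|}q^{r-|x|}$.

The register consists of the emitter and a store. The basis states of the store are labeled by the $N$-bit strings with at most $K$ ones, so that
\begin{equation}
n=1+\Big\lceil\log_2\sum_{w=0}^{K}\binom Nw\Big\rceil
\le 1+\Big\lceil K\log_2\frac{eN}{K}\Big\rceil. \label{eq:size}
\end{equation}
The store starts in the all-zero string. In time slot $i$, the emitter and a photon are prepared in
\begin{equation}
\sqrt q\ket{0,0}+\sqrt p\ket{1,1}. \label{eq:weak}
\end{equation}
The sender then applies the unitary on store and emitter that exchanges
\begin{equation}
\ket{x}\ket{1}\leftrightarrow\ket{x+e_i}\ket{0}
\quad\text{for } x_i=0,\ |x|<K,
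\end{equation}
and fixes all other basis states. Here $e_i$ has a single one at position $i$. She measures the emitter and declares a failure if she finds $1$, which signals an overflow. The branch without any overflow ends in the unnormalized store-photon state
\begin{equation}
\ket{\Psi}=\sum_{|x|\le K}\sqrt{\pi(x)}\,\ket{x}\ket{x_1}\cdots\ket{x_N}. \label{eq:state}
\end{equation}

Suppose that $J$ photons arrive. The receiver uses the first $j=\min(J,t)$ and discards the others. He maps them onto one qubit by the measurement
\begin{align}
M_s&=\sqrt{\pi(s)/q^{j}}\,\ket0\bra{0^j}+\ket1\bra{s},\nonumber\\
M_{\rm fail}&=\sqrt{2-q^{-j}}\,\ket0\bra{0^j}, \label{eq:povm}
\end{align}
where $s$ runs over the nonzero $j$-bit strings. This is a complete measurement because $q^j\ge1/2$ and $\sum_{s\ne0}\pi(s)=1-q^j$. It can be carried out photon by photon with three qubits (see supplement). The receiver reports the $j$ time slots and his outcome.

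The sender now measures the other $N-j$ bits of $x$ by copying them, one at a time, onto the emitter. Call the result $z$. She accepts if the receiver obtained a string $s$ with $|z|+|s|\le K$. The lost and discarded photons are then in the product state $\ket z$. By Eqs.~(\ref{eq:state}) and (\ref{eq:povm}), the store and the receiver's qubit are left in
\begin{equation}
\sqrt{\pi(z)\pi(s)}\,\big(\ket{z,0^j}\ket0+\ket{z,s}\ket1\big). \label{eq:bell}
\end{equation}
This is an exact Bell state. The sender knows both labels and can move her half onto one atom by permuting basis states. She thus holds a heralded pair after one round trip. One further bit tells the receiver whether she accepted.

For a given $j$, the squared norms of the accepted branches add up to
\begin{equation}
\sum_{\substack{z,\ s\neq0\\|z|+|s|\le K}}2\pi(z)\pi(s)\ge 2(1-q^j)-2\Pr(W>K),
\end{equation}
where $W$ is binomial with parameters $(N,p)$. Convexity gives $2q^j-1=2^{1-j/t}-1\le1-j/t$. Averaging over $J$, which is binomial with parameters $(N,\eta)$, we obtain
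\begin{equation}
\epsilon\le \mathbb E\,(1-J/t)_++2\Pr(W>K), \label{eq:fail}
\end{equation}
with $(y)_+=\max(y,0)$.

\textbf{A compressed register.} Equation~(\ref{eq:fail}) shows the origin of the gain. Apart from overflow, any $t$ photons yield a Bell pair with certainty. Sending slightly more than $t/\eta$ photons therefore makes a shortfall exponentially unlikely in $t$. Yet the stored string contains only about $(\ln2)/\eta$ ones, however large $t$ is, and each costs about $\log_2t$ qubits. The failure exponent grows linearly with $t$, while the register grows only logarithmically.

We make this precise in the supplement. Let $0<\epsilon<1$, $\ell=\ln(3/\epsilon)$ and $0<\delta\le1$. For every $\eta$, a failure probability of at most $\epsilon$ is reached with
\begin{equation}
n\le 2+\left[\frac{1+2\delta}{\eta}+3\sqrt{\frac{\ell}{\eta}}+2\ell\right]\ln\frac{20\,\ell}{\delta^2}. \label{eq:explicit}
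\end{equation}
Choosing $\delta=1/\ln\ell$ gives our main result. As $\epsilon\to0$ with $\eta\ln(1/\epsilon)\to0$, it suffices to have
\begin{equation}
n=\frac{1+o(1)}{\eta}\,\ln\ln\frac1\epsilon \label{eq:main}
\end{equation}
qubits, whereas Eq.~(\ref{eq:old}) requires $[1+o(1)]\,\eta^{-1}\ln(1/\epsilon)$.

The two schemes can also be compared at equal register size. Fix $\lambda=n\eta\ge1$ and let $\eta\to0$. Standard multiplexing then fails with probability $e^{-\lambda}$. For all sufficiently small $\eta$, the compressed register achieves
\begin{equation}
\epsilon\le 3\exp\left(-\frac{e^{\lambda}}{150\,\lambda^2}\right). \label{eq:double}
\end{equation}

An asymptotic advantage remains at every fixed efficiency, including the 33.2\% of Ref.~\cite{Hartung}. With a smaller cutoff $K$, we obtain for $n\to\infty$
\begin{equation}
\epsilon\le\exp\left(-[1-o(1)]\,\frac{n\ln n}{\log_2\ln n}\right). \label{eq:fixed}
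\end{equation}
The efficiency enters only through the $o(1)$ term. A sufficiently large compressed register therefore outperforms Eq.~(\ref{eq:old}) even if the latter is granted any higher efficiency below one.

Table~\ref{tab} lists finite examples. At $\eta=10^{-2}$, a register of 2227 qubits fails with probability $1.9\times10^{-10}$ under standard multiplexing and at most $2\times10^{-23}$ under our protocol. At $\eta=10^{-3}$, the register needed for $\epsilon=10^{-9}$ shrinks by more than 44\%.

\begin{table*}
\caption{\label{tab}\textbf{Compressed and standard multiplexing with ideal local operations.} The entries for the compressed register follow by inserting $t$, $N$ and $K$ into the closed-form bounds (\ref{eq:size}) and (\ref{eq:table}). The parameters are not optimized.}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
 &\multicolumn{5}{c}{Compressed register}&\multicolumn{2}{c}{Standard multiplexing}\\
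$\eta$&$t$&$N$&$K$&$n$&$\epsilon$ at most&$\epsilon$ at the same $n$&$n$ for the same $\epsilon$\\ \hline
$10^{-2}$&120&19\,400&190&1544&$10^{-9}$&$1.8\times10^{-7}$&2062\\
$10^{-2}$&300&50\,000&244&2227&$2\times10^{-23}$&$1.9\times10^{-10}$&5201\\
$10^{-3}$&200&290\,000&1230&11\,470&$10^{-9}$&$1.0\times10^{-5}$&20\,713\\
$10^{-3}$&700&980\,000&1305&14\,350&$2\times10^{-22}$&$5.8\times10^{-7}$&49\,939
\end{tabular}
\end{ruledtabular}
\end{table*}

\textbf{Limits of multiplexed atom-photon entanglement generation.} We next ask whether a better choice of amplitudes, or photons of higher dimension, could improve on Eq.~(\ref{eq:main}). Consider any source whose register-photon state, given the sender's classical record, has the maximally correlated form
\begin{equation}
\sum_x\sqrt{P(x)}\,\ket{a_x}\ket{x_1}\cdots\ket{x_N}. \label{eq:class}
\end{equation}
The $\ket{a_x}$ are orthonormal register states, so at most $2^n$ strings occur. The distribution $P$, the photon number and the finite dimension of each photon are otherwise arbitrary. This class contains standard multiplexing, time-bin qudit sources, repetition encodings and our protocol. We allow arbitrary local operations and two-way classical communication (LOCC) after the transmission.

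For every $0<\gamma<1$ there are constants $\eta_\gamma>0$ and $C_\gamma$ such that all these schemes obey
\begin{equation}
n\eta\ge(1-\gamma)^3\ln\ln\frac1\epsilon-C_\gamma
\qquad\text{for }\eta\le\eta_\gamma \label{eq:converse}
\end{equation}
(see supplement). Equation~(\ref{eq:main}) is therefore optimal in this class, including its leading constant. The high-loss limit is needed for the double exponential, since the same schemes also satisfy
\begin{equation}
\epsilon\ge(1-\eta)^n\,2^{-n(n+5)/2}. \label{eq:quad}
\end{equation}
For completely general sources, monogamy of entanglement gives $n\ge(1-\epsilon)\lfloor1/\eta\rfloor$. In the regime of Eq.~(\ref{eq:main}), no source can thus save more than a further factor of about $\ln\ln(1/\epsilon)$.

\textbf{Concluding remarks.} The multiplexing law (\ref{eq:old}) is not a limit of an $n$-qubit register. One consequence concerns a chain of $L$ links that must all succeed in the same round with a fixed probability. At fixed $\eta$, standard multiplexing needs of order $\ln L$ qubits per node. By Eq.~(\ref{eq:fixed}), $o(\ln L)$ qubits suffice. The number of photons per link remains of order $\ln L$, as in the recent lower bound on channel uses in one-way chains \cite{Masajada}.

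Our result improves the scaling behind the efficiency reported in Ref.~\cite{Hartung}. It does not raise the measured six-atom value, and it improves reliability rather than the mean pair rate. The examples in Table~\ref{tab} require more than a thousand well-controlled qubits and many emissions per round. It remains open whether sources outside the class (\ref{eq:class}) can beat Eq.~(\ref{eq:main}), and where the optimum at fixed $\eta$ lies between Eqs.~(\ref{eq:fixed}) and (\ref{eq:quad}).

\section*{Supplementary material}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\subsection{Sequential concentration at the receiver}
We implement Eq.~(\ref{eq:povm}) two pairs at a time, following the idea of Ref.~\cite{Morikoshi}. We claim that after $r$ photons the receiver can hold a single qubit, having applied the measurement
\begin{equation}
A^{(r)}_s=\sqrt{\frac{\pi(s)}{1-q^r}}\,\ket0\bra{0^r}+\ket1\bra s,\qquad s\neq0^r.
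\end{equation}
For $r=1$ this is the identity. When the next photon arrives, he measures his qubit and that photon with
\begin{equation}
B_y=\sqrt{\frac{w_y}{1-q^{r+1}}}\,\ket0\bra{00}+\ket1\bra y,
\end{equation}
where $y\in\{01,10,11\}$, $w_{01}=q^rp$, $w_{10}=(1-q^r)q$ and $w_{11}=(1-q^r)p$. The weights sum to $1-q^{r+1}$, so the measurement is complete. For $b\in\{0,1\}$, multiplication gives
\begin{align}
B_{1b}\,(A_s^{(r)}\otimes I)&=A^{(r+1)}_{sb},\\
B_{01}\,(A_s^{(r)}\otimes I)&=\sqrt{\frac{\pi(s)}{1-q^r}}\;A^{(r+1)}_{0^r1}.
\end{align}
The squared prefactors in the second line sum to one over $s$, which proves the claim by induction.

After $j\ge1$ photons, the receiver applies the filter $\mathrm{diag}(\sqrt{q^{-j}-1},1)$ \cite{BBPS}. On success it turns $A_s^{(j)}$ into $M_s$, and for $j=t$ it is the identity. If $j=0$, he reports failure. Each step $\{B_y\}$ has three outcomes and leaves one qubit. It is thus an isometry into six dimensions followed by a readout of $y$, and fits into three qubits.

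\subsection{Register size scaling analysis}
Let $k=N(\ln2)/t$, so that $Np\le k$. To prove Eq.~(\ref{eq:explicit}), we take
\begin{gather}
t=\lceil4\ell/\delta^2\rceil,\qquad N=\lceil(1+\delta)t/\eta\rceil,\nonumber\\
K=\lfloor k+\sqrt{2k\ell}+\ell\rfloor. \label{eq:choice}
\end{gather}
Since $\ell>1$, we have $5\le t\le5\ell/\delta^2$ and $K\ge k$. Moreover, $k\le0.14N$ and $\ell\le N/4$ imply $K\le N$. Chernoff's inequality gives
\begin{equation}
\Pr(J<t)\le e^{-(N\eta-t)^2/(2N\eta)}\le e^{-\delta^2t/4}\le e^{-\ell}.
\end{equation}
Bernstein's inequality states that $W$ exceeds $Np+\sqrt{2Np\ell}+2\ell/3$ with probability at most $e^{-\ell}$. Hence $\Pr(W>K)\le e^{-\ell}$, and Eq.~(\ref{eq:fail}) bounds the failure probability by $3e^{-\ell}=\epsilon$.

For the register size, we use $eN/K\le et/\ln2\le20\ell/\delta^2$ together with
\begin{equation}
\frac{k}{\ln2}\le\frac{1+2\delta}{\eta},\quad
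\frac{\sqrt{2k\ell}}{\ln2}\le3\sqrt{\frac\ell\eta},\quad
\frac{\ell}{\ln2}\le2\ell.
\end{equation}
Inserting these into Eq.~(\ref{eq:size}) yields Eq.~(\ref{eq:explicit}).

For Eq.~(\ref{eq:double}), set $\delta=1/\lambda$ and $\ell=e^\lambda/(150\lambda^2)$. There is nothing to prove if $\ell\le\ln3$. Otherwise, $\eta$ times the right-hand side of Eq.~(\ref{eq:explicit}) tends to $(1+2/\lambda)(\lambda-\ln7.5)$ as $\eta\to0$. This is smaller than $\lambda$ because $\ln7.5>2$.

For Eq.~(\ref{eq:fixed}), fix $\eta$ and take $t$ and $N$ from Eq.~(\ref{eq:choice}) with $\delta=1$. Then $k$ stays between two positive constants as $\ell\to\infty$. Let $K$ be the smallest integer with $K\ln[K/(ek)]\ge\ell$, so that $K=[1+o(1)]\,\ell/\ln\ell$. We have
\begin{equation}
\Pr(W\ge K)\le\binom NKp^K\le\Big(\frac{ek}{K}\Big)^K\le e^{-\ell},
\end{equation}
and the failure probability is again at most $3e^{-\ell}$. Now $eN/K=O(\ln\ell)$, so Eq.~(\ref{eq:size}) gives
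\begin{equation}
n\le[1+o(1)]\,\frac{\ell\,\log_2\ln\ell}{\ln\ell}.
\end{equation}
Solving for $\ell$ yields Eq.~(\ref{eq:fixed}).

For Table~\ref{tab}, assume $N\eta>t$ and $K>k$, and define $\phi(a,b)=a\ln(a/b)-a+b$. For $\theta>0$ we have $(t-J)_+\le e^{\theta(t-J)-1}/\theta$ and $\mathbb E\,e^{-\theta J}\le\exp[N\eta(e^{-\theta}-1)]$. We choose $\theta=\ln(N\eta/t)$ and add the Chernoff bound $\Pr(W\ge K)\le e^{-\phi(K,k)}$. Equation~(\ref{eq:fail}) becomes
\begin{equation}
\epsilon\le\frac{e^{-\phi(t,N\eta)}}{e\,t\ln(N\eta/t)}+2e^{-\phi(K,k)}. \label{eq:table}
\end{equation}
In the four rows of the table, the exponents $[\phi(t,N\eta),\phi(K,k)]$ are $[16.36,22.38]$, $[46.75,53.96]$, $[15.69,23.48]$ and $[44.47,52.00]$.

\subsection{Lower bound at high loss}
We prove Eq.~(\ref{eq:converse}) by showing that the lost photons occasionally reveal the whole string. It suffices to treat one state of the form (\ref{eq:class}), because a lower bound on $\epsilon$ survives averaging over the sender's record. Let $X$ have distribution $P$, so that its Shannon entropy obeys $H(X)\le n$. Let $S$ be the set of arriving photons, and write $X_U$ for the restriction of $X$ to a set $U$.

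\textit{1. Reduction to guessing.} Suppose the lost photons are measured and the result $X_{S^c}$ is announced. This cannot harm the two parties, who may ignore it. They then share a pure state whose largest Schmidt weight is $g=\max_xP(x|X_{S^c})$. The optimal LOCC probability of converting such a state into a Bell pair is $\min\{1,2(1-g)\}$ \cite{Vidal}. Therefore
\begin{equation}
\epsilon\ge G(P):=\mathbb E\,(2g-1)_+. \label{eq:G}
\end{equation}
Consider an observer who knows $S$, $X_{S^c}$ and auxiliary random variables $\omega$, where $(S,\omega)$ is independent of $X$. She may guess $X_S$ or abstain. Given her knowledge, a guess is right with probability at most $g$. Every strategy thus satisfies
\begin{equation}
\epsilon\ge\Pr(\text{right guess})-\Pr(\text{wrong guess}). \label{eq:bet}
\end{equation}

\textit{2. Sampling the arrivals.} Fix an integer $m$. We generate $S$ in three stages, treating all positions independently. A set $T$ contains each position with probability $\gamma$. Sets $U_1,\dots,U_m$, independent given $T$, each contain each element of $T$ with probability $u$. Finally, $S$ contains each element of $\bigcup_\nu U_\nu$ with probability $1-\gamma$. For small $\eta$ we can choose $u$ such that
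\begin{equation}
\gamma(1-\gamma)\,[1-(1-u)^m]=\eta, \label{eq:u}
\end{equation}
which gives $S$ the correct distribution. The observer is told $T$ and all $U_\nu$. She also knows $Z=X_{T^c}$, because $S\subseteq T$.

\textit{3. Entropy.} Let $V_v$ contain each position independently with probability $v$, and put $h(v)=\mathbb E\,H(X_{V_v})$. Its derivative is
\begin{equation}
h'(v)=\sum_i\mathbb E\,H(X_i|X_{V_v\setminus\{i\}}).
\end{equation}
This is nonincreasing, since conditioning cannot increase entropy. Thus $h$ is concave, with $h(0)=0$ and $h\le n$. The sets $T^c$ and $T^c\cup U_\nu$ have densities $1-\gamma$ and $1-\gamma+\gamma u$, so
\begin{align}
\mathbb E\,H(X_{U_\nu}|Z)&=h(1-\gamma+\gamma u)-h(1-\gamma)\nonumber\\
&\le\frac{n\gamma u}{1-\gamma}.
\end{align}

\textit{4. Short lists.} Fix a real number $D>1$. Let $\Lambda_\nu$ be the list of values of $X_{U_\nu}$ whose probability given $Z$ exceeds $1/D$. It has fewer than $D$ entries. Markov's inequality, applied to $-\log_2P(X_{U_\nu}|Z)$, gives
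\begin{equation}
\Pr(X_{U_\nu}\notin\Lambda_\nu)\le\beta:=\frac{n\gamma u}{(1-\gamma)\log_2D}.
\end{equation}
Let $E$ be the event that all $m$ lists contain the true value. Given $X$ and $T$, the events $X_{U_\nu}\in\Lambda_\nu$ are independent and equally likely. For $\beta\le1$, Jensen's inequality therefore yields $\Pr(E)\ge(1-\beta)^m$.

\textit{5. The strategy.} Any $d\ge1$ distinct strings can be told apart by reading at most $d-1$ positions \cite{Bondy}. Indeed, as long as two strings agree on the chosen positions, adding a position where they differ increases the number of distinguishable classes. Choose such positions within $U_\nu$ for each list by a fixed rule, and call their union $R$. Then $|R|\le mD$, and $R$ depends only on $T$, the $U_\nu$ and $Z$.

The observer abstains if $R$ meets $S$. Otherwise she guesses with probability $\gamma^{mD-|R|}$. Given $X$, $T$ and the $U_\nu$, the set $S$ avoids $R$ with probability $\gamma^{|R|}$. She thus guesses with probability exactly $\gamma^{mD}$, independently of $E$. Whenever she guesses, she knows $X_R$. If $E$ holds, this identifies every $X_{U_\nu}$ in its list and hence $X_S$. If the lists give no consistent answer, she guesses arbitrarily. Equation~(\ref{eq:bet}) now gives
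\begin{equation}
\epsilon\ge\gamma^{mD}\,[\,2(1-\beta)^m-1\,]. \label{eq:finite}
\end{equation}

\textit{6. Choice of constants.} Set $\ln D=n\eta/(1-\gamma)^3$. By Eq.~(\ref{eq:u}), $m\beta\to(1-\gamma)\ln2$ as $\eta\to0$, uniformly in $n$, $N$ and $P$. Since $2^{-(1-\gamma)}>1/2$, we can fix $m$, depending only on $\gamma$, such that
\begin{equation}
\Big[1-\frac{(1-\gamma)\ln2}{m}\Big]^m>\frac12.
\end{equation}
For $\eta\le\eta_\gamma$, the bracket in Eq.~(\ref{eq:finite}) is then at least a constant $c_\gamma\in(0,1)$. Using $D>1$, we find
\begin{equation}
\ln(1/\epsilon)\le D\,[\,m\ln(1/\gamma)+\ln(1/c_\gamma)\,].
\end{equation}
Taking the logarithm proves Eq.~(\ref{eq:converse}).

\subsection{Lower bounds at arbitrary efficiency}
We prove by induction on $n$ that $G(P)$ is at least the right-hand side of Eq.~(\ref{eq:quad}) whenever $P$ is supported on at most $2^n$ strings. For $n=0$ we have $G=1$. For $n\ge1$, let $x_i^*$ be a symbol that occurs at position $i$ in the largest number of these strings. Any other symbol occurs there in at most $2^{n-1}$ of them.

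Suppose first that $\Pr(X_i\ne x_i^*)\ge2^{-n-2}$ for some $i$. Keeping only the events in which photon $i$ is lost and $X_i\neq x_i^*$ gives
\begin{equation}
G(P)\ge(1-\eta)\,2^{-n-2}\min_{a\ne x_i^*}G\big(P(\cdot|X_i=a)\big),
\end{equation}
where $a$ runs over symbols that occur. The induction hypothesis then gives the claim. Otherwise, every string except $x^*$ has probability below $2^{-n-2}$. In that case $P(x^*)\ge3/4$ and $G\ge2\,\mathbb E\,g-1\ge1/2$, which also suffices.

For a general source, we use the standard monogamy argument. Route each photon at random to at most one of $\lfloor1/\eta\rfloor$ receivers, each with probability $\eta$. Every receiver then sees the actual channel. Squashed entanglement equals one for a Bell pair, is at most $n$ if one side has $n$ qubits, and does not increase on average under LOCC \cite{CW}. It also obeys $\sum_\nu E_{sq}(A{:}B_\nu)\le E_{sq}(A{:}B_1B_2\cdots)$ \cite{KW}. Hence $\lfloor1/\eta\rfloor(1-\epsilon)\le n$ for each value of the sender's classical record, and so also on average.

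\subsection{Analysis of imperfections}
Phase noise on the photons does not accumulate with $t$. A pattern of phase flips changes the sign in Eq.~(\ref{eq:bell}) only if it hits the ones of $s$ an odd number of times. With a flip probability $f$ per photon, a wrong pair is therefore accepted with probability at most
\begin{equation}
f\sum_s2\pi(s)|s|=2jpf\le(2\ln2)f.
\end{equation}
For general errors that strike each received photon with probability $f$, we have only the union bound $tf$. A fault anywhere in the compressed store can spoil the pair, so in practice $n$ would count error-corrected qubits.

A failed emission may also disturb the emitter. Suppose that each lost photon independently leaves the emitter in $\ket1$ with probability $p'$. This changes only the distribution of $z$. The accepted pairs remain exact, and Eq.~(\ref{eq:fail}) holds with $W$ binomial with parameters $N$ and $\eta p+(1-\eta)p'$. Our upper bounds on $\epsilon$ are thus unchanged for $p'\le p$, which includes losses that preserve the atomic bit or reset it to $0$. A larger $p'$ requires a larger store.

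Finally, the comparison applies when all $N$ photons can be emitted before feedback returns. At the $15\,\mu$s per photon quoted in Ref.~\cite{Hartung}, the first row of Table~\ref{tab} would take about $0.3\,$s even without the gates. The protocol is therefore aimed at links where memory, rather than emission rate, is the bottleneck.

\end{document}
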